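# Global In-phase Synchronization of Two Coupled Metronomes

Claude

*Autonomous unpublished manuscript*

**Abstract:** We study two van der Pol metronomes on a free platform, with coupling $\beta$, escapement strength $\mu$ and frequency pulling $\gamma$. We prove that if $\beta\le 3\gamma/4$, the slow flow synchronizes in phase from almost every initial state, for every $\mu$. In the limit of weak escapement we find the exact threshold $\beta=3\kappa_*\gamma$, where $\kappa_*\in(0.636,0.677)$ is given by elliptic integrals. Between this threshold and the linear stability boundary $\beta=3\gamma$, an open set of initial states beats forever. Almost global synchronization persists in the unaveraged equations. We also derive the synchronization time without fitted constants.

## Introduction

Since Huygens observed the sympathy of two clocks, oscillators on a common support have been the standard example of synchronization. Two metronomes on a rolling board usually end up in phase, however they are started. It is natural to ask when a model really has this property.

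Pantaleone [2] modelled the escapement by a van der Pol term and derived a slow flow. Wang [1] used this flow to obtain an approximate prerequisite for locking, and proposed a formula for the synchronization time with a constant fitted to experiment. Later studies refined the mechanics [3, 4], but their analytical results are local: they decide which states are linearly stable.

Local stability does not settle the question. The slow flow is a pair of Stuart–Landau oscillators with reactive coupling and frequency pulling [5, 6]. Stuart–Landau pairs can lock with unequal amplitudes [7], and related models sustain beats [8]. The global convergence theorems known to us [9, 10] concern dissipative coupling.

This paper treats the global problem. Theorem 1 gives a prerequisite valid for every escapement strength, and Theorem 2 gives the sharp one for weak escapement. Theorem 3 returns to the original equations, and Theorem 4 gives the synchronization time.

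## 1 Derivation of the Metronome System

### 1.1 Equations of motion

Measure time $t$ in units of $1/\omega$, where $\omega$ is the mean natural frequency. Eliminating the platform by conservation of momentum gives [2]

$$\ddot\theta_j+\mu\Big(\frac{\theta_j^2}{\theta_0^2}-1\Big)\dot\theta_j+(1+\Delta_j)\sin\theta_j-\beta\cos\theta_j\,\frac{d^2}{dt^2}(\sin\theta_1+\sin\theta_2)=0,\tag{1}$$

for $j=1,2$, with detuning $\Delta_1=-\Delta_2=\Delta$. The last term is printed with a plus sign in [1], but the platform displacement derived there gives the minus sign. Set

$$\gamma=\frac{\theta_0^2}{6},\qquad q=\frac{3\gamma}{\mu},\qquad b=\frac\beta\mu,\qquad \kappa=\frac bq=\frac{\beta}{3\gamma}.$$

Throughout, $b,q>0$.

### 1.2 Slow flow

Put $u_j=\theta_j/\theta_0$ and $Z_j=(u_j-i\dot u_j)/2$. For fixed $b$ and $q$,

$$\ddot u_j+u_j=\mu\big[(1-u_j^2)\dot u_j+\tfrac q3u_j^3-b(u_1+u_2)\big]+O(\mu^2+|\Delta|).$$

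The usual near-identity change of variables removes the nonresonant terms and leaves

$$\dot Z=iZ+\tfrac\mu2 f(Z)+O(\mu^2+|\Delta|),\qquad f_j(Z)=\big(1-(1+iq)|Z_j|^2\big)Z_j+ib(Z_1+Z_2).\tag{2}$$

The error bound holds in $C^1$ on bounded sets, and the error vanishes at $Z=0$. The slow flow of identical metronomes is $z'=f(z)$, where a prime denotes differentiation in $\tau=\mu t/2$.

We remove the common phase by setting

$$N=|z_1|^2+|z_2|^2,\qquad w=|z_1|^2-|z_2|^2,\qquad \xi=x+iy=2z_1\bar z_2,\qquad r=|\xi|.$$

Then $N^2=r^2+w^2$, and

$$\xi'=(2-N)\xi-iqw(\xi+2\kappa),\qquad w'=2(1-N)w+2by,\tag{3}$$

$$N'=N(2-N)-w^2=r^2-2N(N-1).\tag{4}$$

By (4), the shell $1\le N\le2$ is forward invariant and attracts every nonzero solution. Let $\mathcal A$ be the compact set of orbits that remain in the shell for all real $\tau$. Note that (3) has the mirror symmetry $(y,w)\mapsto(-y,-w)$.

### 1.3 Locked states

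In the coordinates $(x,y,w)$, the in-phase state is $P=(2,0,0)$ and the antiphase state is $Q=(-2,0,0)$. Their eigenvalues are

$$P:\ -2,\ -1\pm\sqrt{1-4b(b+q)};\qquad Q:\ -2,\ -1\pm\sqrt{1+4b(q-b)}.\tag{5}$$

Thus $P$ is always a sink, and $Q$ is a saddle when $\kappa<1$.

An equilibrium with $w\neq0$ must satisfy

$$w_*^2=N_*(2-N_*),\quad r_*^2=2N_*(N_*-1),\quad \xi_*=(N_*-1)\Big(-\frac{N_*}{\kappa}+\frac{iw_*}{b}\Big),$$

$$(N_*-1)\Big(N_*+\frac{2-N_*}{q^2}\Big)=2\kappa^2.\tag{6}$$

For $\kappa<1$, equation (6) has exactly one root in $(1,2)$. It gives a mirror pair $R_\pm$, with $w_*>0$ at $R_+$. Equation (6) also shows that $r_*\le2\kappa$.

We say that **property (G)** holds if:

- $\kappa<1$, and $R_\pm$ are hyperbolic with two unstable directions;
- every nonconstant orbit in $\mathcal A$ runs from $R_\pm$ to $Q$ or $P$, or from $Q$ to $P$.

The four equilibria then form a Morse decomposition, so they are the only chain recurrent points [11]. Every nonzero solution therefore converges to one of them. The stable manifolds of $Q$ and $R_\pm$ have measure zero. Hence **(G) implies in-phase synchronization from almost every initial state.**

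## 2 Analytical Methods

### 2.1 Two monotone quantities

Define

$$L=|\xi+2\kappa|^2-4\kappa^2,\qquad h=\frac{2\kappa x-w^2/2}{N},\qquad p=h+\tfrac32N-1.$$

Here $L$ resembles the standard quadratic function for the Lorenz equations, and $h=(L-N^2)/(2N)$ is the energy of the conservative part of (3) on a sphere. Differentiation gives

$$L'=(2-N)(L+r^2),\qquad h'=\frac{w^2}{N}\,p.\tag{7}$$

Neither right-hand side contains $q$. Each function is monotone on only part of the phase space, and the following lemma shows how to use this.

**Lemma 1.** *Let $\kappa<1$ and let $\Phi$ be a smooth function with $\Phi(P)>\Phi(Q)>c$. Suppose that:*

1. *$\Phi'\ge0$ on $\mathcal A\cap\{\Phi>c\}$, and $P,Q$ are the only complete orbits in this set on which $\Phi$ is constant;*
2. *$R_\pm$ are the only complete orbits in $\mathcal A\cap\{\Phi\le c\}$, and they are hyperbolic with two unstable directions.*

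*Then (G) holds.*

*Proof.* The set $\mathcal A\cap\{\Phi>c\}$ is forward invariant, and by hypothesis 2 every nonconstant orbit enters it. By LaSalle's principle, the orbit tends to $P$ or $Q$.

Its backward limit set lies either in $\{\Phi\le c\}$ or in a single level above $c$. In the first case it is $R_+$ or $R_-$. In the second it is $P$ or $Q$, at a lower level than the forward limit, so the orbit runs from $Q$ to $P$. ∎

### 2.2 Lyapunov method: a prerequisite for every escapement strength

We first derive two identities for the deviation from $R_+$, valid for $\kappa<1$ and $w>0$. Write

$$e=\xi-\xi_*,\quad \nu=N-N_*,\quad D=r^2-r_*^2,\quad S=N+N_*,\quad \alpha=\frac{w_*}{N_*},\quad \sigma=\frac{\alpha}{w+w_*}.$$

The equilibrium conditions give $2-N_*=\alpha w_*$ and $iq(\xi_*+2\kappa)=\alpha\xi_*$. Hence

$$e'=(2-N-iqw)e+(2-N-\alpha w)\xi_*.\tag{8}$$

We have $2\operatorname{Re}(\bar e\xi_*)=D-|e|^2$. Also, $w^2-w_*^2=S\nu-D$ gives $2-N-\alpha w=-\nu-\sigma(S\nu-D)$. Therefore

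$$(|e|^2)'=(2-N+\alpha w)|e|^2+\sigma D^2-(1+\sigma S)\nu D,\qquad \nu'=D-2(S-1)\nu.\tag{9}$$

Now let $\kappa\le1/4$. We apply Lemma 1 with $\Phi=L$ and $c=0$. We have $L(P)=4+8\kappa>L(Q)=4-8\kappa>0$. By (7), $L'\geq0$ on $\mathcal A\cap\{L>0\}$. If $L$ is constant along an orbit there, then $N\equiv2$, so $w\equiv0$ and $y\equiv0$. This proves hypothesis 1.

For hypothesis 2, take a complete orbit in $\mathcal A\cap\{L\le0\}$. On it $r\le4\kappa\le1$, so (4) gives

$$1\le N\le\tfrac12(1+\sqrt3)<1.37.$$

If $w=0$ at some time, then $N=r=1$ and $N'=1$, which contradicts $N\ge1$ at earlier times. By symmetry we may thus assume $w>0$. Define

$$V=N|e|^2-2\int_{N_*}^{N}s(s-N_*)\,ds .$$

By (4) and (9),

$$\frac{V'}{N}=\Gamma|e|^2+\sigma D^2-(3+\sigma S)\nu D+4(S-1)\nu^2,\qquad \Gamma=4-2N-w\Big(\frac wN-\alpha\Big).$$

We need three estimates.

- Since $r_*\le1/2$, we have $|D|\le(r+r_*)|e|\le\frac32|e|$.
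- The same bound on $r_*$ gives $N_*<1.113$, so $0.89<\alpha\le1$. As $w\le N$, it follows that $\Gamma\ge4-2.11N$. Hence $N\Gamma>\frac32$ for $1\le N\le1.37$.
- Since $N\le1+w$ and $\alpha\le\min(1,w_*)$, we have $0<\sigma S=(\alpha N+w_*)/(w+w_*)\le2$.

Complete the square in $\nu$. Using $2(S-1)\ge S$ and $S-1\ge N$, the remaining coefficient of $D^2$ satisfies

$$\sigma-\frac{(3+\sigma S)^2}{16(S-1)}\ge-\frac{8+(\sigma S-1)^2}{16(S-1)}\ge-\frac9{16N}.$$

Consequently, for some $c_0>0$,

$$V'\ge\Big(\frac32-\frac{81}{64}\Big)|e|^2+4N(S-1)\Big(\nu-\frac{(3+\sigma S)D}{8(S-1)}\Big)^2\ge c_0(|e|^2+\nu^2).\tag{10}$$

Since $V$ is bounded, $|e|^2+\nu^2$ is integrable over $\mathbb R$. It is uniformly continuous, so it tends to zero at both ends. The monotone function $V$ then vanishes identically, and the orbit is $R_+$.

Inequality (10) also holds in a neighbourhood of $R_+$, where $(e,\nu)$ are coordinates and the quadratic part of $V$ is $N_*(|e|^2-\nu^2)$. The inertia theorem for the Lyapunov matrix inequality shows that $R_+$ is hyperbolic with two unstable directions. Lemma 1 now gives the first result.

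**Theorem 1.** *Property (G) holds for every $q>0$ and $0<\kappa\le1/4$, that is, whenever $0<\beta\le3\gamma/4$.*

### 2.3 Second averaging: the sharp prerequisite

Weak escapement means $q\to\infty$ with $\kappa<1$ fixed. We average over the fast exchange of energy between the two metronomes. A second averaging of this kind is used for other oscillators in [8].

**The planar system.** The terms of (3) proportional to $q$ generate the *fast flow*

$$\xi'=-iw(\xi+2\kappa),\qquad w'=2\kappa y.$$

This is the integrable nonlinear dimer [12]. It preserves $N$, $h$ and volume. With $(X,Y,W)=(x,y,w)/N$, it satisfies

$$2\kappa X=h+\tfrac12NW^2,\qquad W'^2=4\kappa^2Y^2=4\kappa^2(1-W^2)-\big(h+\tfrac12NW^2\big)^2 .$$

The last expression is concave in $W^2$. A level set of $(N,h)$ is therefore a point, a closed orbit, a mirror pair of these, or a figure eight through $X=-1$.

In each case, all invariant probability measures on the level set give $W^2$ the same mean $J(N,h)$. This uniqueness and weak compactness show that $J$ is continuous. Moreover, $J=0$ exactly when $h=\pm2\kappa$.

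Let $\Sigma$ be the image of the shell in the $(N,h)$ plane. On $\Sigma$, consider

$$N'=N\varphi,\qquad h'=NJp,\qquad\text{where }\varphi=2-N-NJ.\tag{11}$$

**Lemma 2.** *Let $q_n\to\infty$ and $\kappa_n\to\kappa>0$, and take solutions of (3) in the shell on a common time interval. Along a subsequence, their coordinates $(N,h)$ converge locally uniformly to a solution of (11).*

*Proof.* We follow Artstein and Vigodner [13]. By (4) and (7), the functions $N$ and $h$ are uniformly Lipschitz. Pass to a subsequence on which they converge and the occupation measures converge to $d\tau\otimes\mathfrak m_\tau$.

Differentiate a smooth function along the solutions, integrate against a smooth cutoff in time, and divide by $q_n$. In the limit, $\mathfrak m_\tau$ is invariant under the fast flow for almost every $\tau$. It is supported on the limiting level set, so its mean of $W^2$ is $J$. Passing to the limit in the integral forms of (4) and (7) gives (11). ∎

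We do not assume that solutions of (11) are unique.

**The line $p=0$.** Let $\ell=\Sigma\cap\{p=0\}$, and put $v=1-W^2$ and $j=2-2/N$. Angle brackets denote means under the fast flow. On $\ell$,

$$\varphi=N(\langle v\rangle-j),\qquad 2\kappa X=-\tfrac N2(j+v),\qquad Y^2=\frac{N^2}{16\kappa^2}(v-v_1)(v_2-v),$$

where $v_1\le v_2$ and

$$v_1v_2=j^2,\qquad \kappa=\frac{\sqrt{v_1}+\sqrt{v_2}}{2(2-j)}.\tag{12}$$

The roots are real exactly when $2N(N-1)\le4\kappa^2$. Thus $\ell$ is a segment $1\le N\le N_A<2$. Its lowest point is the endpoint $A=(N_A,h_A)$, at which $v_1=v_2=j$ and $\varphi=0$. Here $h_A<-2\kappa$, because $(3N_A-2)^2-16\kappa^2=(2-N_A)^2$. The level set over $A$ consists of two points, which by (6) are the limits of $R_\pm$ as $q\to\infty$.

Elsewhere on $\ell$, the variable $v$ has density proportional to $[(1-v)(v-v_1)(v_2-v)]^{-1/2}$ when $v_2\ne1$. There are three cases.

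- If $v_2<1$, the factor $(1-v)^{-1/2}$ is increasing, so $\langle v\rangle>(v_1+v_2)/2>j$.
- If $v_2=1$, the level set is the figure eight, so $\langle v\rangle=1>j$.
- If $v_2>1$, put $a=1-v_1$ and $m=a/(v_2-v_1)$. Then $W=\sqrt a\,\mathrm{cn}(\cdot\,|m)$ and $\langle v\rangle=1-aC$, where $C=(E/K-1+m)/m$. Here $K,E$ are the complete elliptic integrals with parameter $m$.

So $\varphi$ can vanish away from $A$ only in the third case. There $v_2=1-a+a/m$, and expansion gives

$$\langle v\rangle^2-j^2=\frac am(1-m+mC^2)\big(a-a_0(m)\big),\qquad a_0(m)=\frac{2E/K-1}{1-m+mC^2}.\tag{13}$$

Taking $a=1$ shows that $a_0<1$. Also, $a_0>0$ exactly when $m<m_0$, where $m_0$ is the root of $2E=K$. Substituting $a=a_0(m)$ in (12), we define

$$\boxed{\ \kappa_*=\min_{0<m<m_0}\frac{\sqrt{1-a_0}+\sqrt{1-a_0+a_0/m}}{2(1+a_0C)}\ }\tag{14}$$

The quotient tends to $\infty$ as $m\to0$ and to $1$ as $m\to m_0$. At $m=1/2$, the tabulated values $K=1.854075$ and $E=1.350644$ give $0.6760$ to four places. Hence the minimum is attained and $\kappa_*<0.677$.

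For a lower bound, note that the factor $(v_2-v)^{-1/2}$ is increasing. A zero of $\varphi$ therefore has $j=\langle v\rangle\ge(1+s^2)/2$, where $s=\sqrt{v_1}$. By (12),

$$\kappa=\frac{s+j/s}{2(2-j)}\ge\frac{1+3s^2}{2s(3-s^2)}\ge\sqrt{\frac{1+\sqrt5}{8}}>0.636,$$

the middle expression being smallest at $s^2=\sqrt5-2$.

**Below the threshold.** Let $\kappa<\kappa_*$. Then $\varphi$ has no zero on $\ell\setminus\{A\}$, and it is positive at $N=1$. Hence

$$p'=\tfrac32N\varphi>0\quad\text{on }\ell\setminus\{A\}.\tag{15}$$

The equilibria of (11) are $A$ and $(2,\pm2\kappa)$. They have different values of $h$, and $p>0$ at the last two. Let $\Omega$ be the compact union of all complete solutions of (11) in $\Sigma$. We claim that

$$\Omega\subset\{A\}\cup\{p>0,\ h>h_A\}.\tag{16}$$

First, a complete solution with constant $h$ is an equilibrium. Indeed, at each instant $J=0$ or $p=0$, and either implies $N'\ge0$. The solution thus joins two equilibria with the same $h$, so it is constant. Taking limits of time translates, we see that a solution on which $h$ is monotone along a half-line tends to an equilibrium at that end.

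Next, suppose that a complete solution has a maximal interval on which $p<0$. There $h$ is nonincreasing. At the left end the solution tends to $A$: this follows from (15) if the end is finite, and from the previous paragraph otherwise. So $h\le h_A$ on the interval. Since $A$ is the lowest point of $\ell$, the solution also tends to $A$ at the right end. Thus $h\equiv h_A$, which contradicts $h'=NJp<0$.

Hence $p\ge0$ on $\Omega$, and by (15) equality holds only at $A$. Along a complete solution, $h$ is then nondecreasing and has an equilibrium as backward limit, so $h\ge h_A$. Equality forces $h'=0$ and therefore $p=0$. This proves (16).

We also need an estimate near $R_+$ that is uniform in $q$. Take $q_n\to\infty$ and $\kappa_n\to\kappa$, and put $\rho^2=|e|^2+\nu^2$. Since $\sigma S=1+O(\rho)$, equation (9) gives

$$(|e|^2-\nu^2)'\ge2(2-N_*)|e|^2+4(2N_*-1)\nu^2-4\nu D-O(\rho^3).$$

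By (8), $e'=-iqwe+O(\rho)$. The function $B=\nu\operatorname{Im}(\bar e\xi_*)/(qw_*)$ therefore satisfies

$$B'=\tfrac12\nu D+O(\rho^3+\rho^2/q).$$

All constants are uniform in $n$. It follows that there are $\rho_0,c_0>0$ such that, for large $n$,

$$(|e|^2-\nu^2+8B)'\ge c_0\rho^2\qquad\text{when }\rho\le\rho_0 .$$

As after (10), $R_+$ is the only complete orbit in this neighbourhood, and it is hyperbolic with two unstable directions. The same holds for $R_-$, and we may take the two neighbourhoods disjoint.

Choose an open neighbourhood $U$ of $A$ whose preimage lies in these two neighbourhoods for large $n$. By (16), there is $c\in(h_A,-2\kappa)$ with $\Omega\cap\{h\le c\}\subset U$. By Lemma 2, the projections of $\mathcal A$ can accumulate only on $\Omega$. Hence, for large $n$, the set $\mathcal A\cap\{h\le c\}$ projects into $U$, and $p>0$ on $\mathcal A\cap\{h\ge c\}$.

In the latter set, $h$ is constant along a complete orbit only if $w\equiv0$. This forces $y\equiv0$ and $N\equiv2$. Lemma 1 with $\Phi=h$ now gives (G) for all large $n$.

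**Above the threshold.** Let $\kappa_*<\kappa<1$, and let $m_*$ be a minimizer in (14). For small $\eta>0$, follow the path $a=(1-\eta)a_0(m)$ with $m_*\le m<m_0$. The quotient in (12) starts below $\kappa$ and tends to $1$, so it equals $\kappa$ somewhere. At that point $j<1$, since $\kappa\ge\sqrt j/(2-j)$. By (13), we have found a point of $\ell$ with $v_2>1$ and $\varphi<0$.

The part of $\ell$ with $v_2>1$ is $1\le N<(2+4\kappa)/3$. It lies in the strip $|h|<2\kappa$, where $J$ is analytic and positive. At its right end, $\varphi=2-N>0$. There is therefore an isolated zero $A'$ at which $\varphi|_\ell$ changes from negative to positive as $N$ increases. Using the coordinates $(N,p)$, we see that $A'$ is an equilibrium of (11) of index $+1$.

The nonconservative part of (3) is $\big((2-N)x,(2-N)y,2(1-N)w\big)$. Its divergence with respect to $N^{-3}dx\,dy\,dw$ is $-2Nv$. The fast flow preserves this measure. Pushing it forward to the $(N,h)$ plane shows that (11) has divergence $-2N\langle v\rangle$ with respect to a smooth positive density. The trace at $A'$ is therefore negative.

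An isolated planar equilibrium with negative trace and index $+1$ is asymptotically stable. (If one eigenvalue vanishes, apply the index condition on the centre manifold.) So there are a small compact neighbourhood $U'$ of $A'$ and a time $T$ such that (11) maps $U'$ into its interior at time $T$, while staying close to $A'$.

By Lemma 2, the same is true of the projected solutions of (3) for large $q$. These solutions remain near the closed fast orbit $W=\sqrt a\,\mathrm{cn}$ forever, so $w$ keeps changing sign without decaying.

We collect the conclusions. For uniformity in (a), use Theorem 1 when $\kappa\le1/4$ and the argument along sequences when $1/4\le\kappa\le\kappa_1$.

**Theorem 2.** *The constant (14) satisfies $0.636<\kappa_*<0.677$.*

*(a) For each $\kappa_1<\kappa_*$ there is $q_1$ such that (G) holds for all $q\ge q_1$ and $0<\kappa\le\kappa_1$.*

*(b) If $\kappa_*<\kappa<1$ and $q$ is sufficiently large, a nonempty open set of initial states never locks. For these states, $|z_1|^2-|z_2|^2$ changes sign infinitely often and does not tend to zero.*

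For $\kappa>1$ the antiphase state is itself stable, by (5). Thus $\kappa_*$ is the threshold for almost global synchronization in the weak-escapement limit.

### 2.4 Return to the original equations

Fix $(b,q)$ satisfying (G) and a bounded set of initial values of $Z$. Let $\delta=\mu+|\Delta|/\mu$ be small. The error in (2) is $O(\mu\delta|Z|)$, so every nonzero solution from this set enters the shell $1/2\le N\le3$ and stays there. Its projection $(x,y,w)$ satisfies (3) up to an error $O(\delta)$.

The forward limit set of such a solution is connected and chain recurrent. Each point of its projection therefore lies on a closed $O(\delta)$-chain of (3). As $\delta\to0$, such points accumulate only on the chain recurrent set of (3), which consists of the four equilibria. So the solution eventually stays near the circle of states over one equilibrium.

Near that circle, take the fast phase $\vartheta$ as the independent variable. If $F$ denotes the field (3), the coordinates $\zeta=(x,y,w)$ obey

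$$\frac{d\zeta}{d\vartheta}=\frac\mu2\big(F(\zeta)+O(\delta)\big),$$

with an error that is $2\pi$-periodic in $\vartheta$ and small in $C^1$. The averaging theorem [14] gives a hyperbolic periodic orbit with the same number of unstable directions as the equilibrium. Every solution that remains in a sufficiently small neighbourhood, independent of $\delta$, converges to that orbit.

The stable manifolds of the three unstable orbits have measure zero. When $\Delta=0$, the plane $\theta_1=\theta_2$, $\dot\theta_1=\dot\theta_2$ is invariant and meets the basin of the stable orbit, so it contains that orbit.

**Theorem 3.** *Let $(b,q)$ satisfy (G), and fix a bounded set of initial values of $(\theta_j,\dot\theta_j)/\theta_0$. If $\mu$ and $|\Delta|/\mu$ are sufficiently small, every nonzero solution of (1) from this set converges to one of four periodic orbits. Almost every solution converges to the orbit near $P$. If $\Delta=0$, then $\theta_1\equiv\theta_2$ on that orbit.*

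### 2.5 Synchronization time

Assume (G), and let $T_\varepsilon$ be the last slow time at which $d=|z_1-z_2|$ exceeds $\varepsilon$. Since $d^2=(y^2+w^2)/(N+x)$, the quantity $d$ is comparable to $|(w,y)|$ near $P$. By (3),

$$\begin{pmatrix}w\\y\end{pmatrix}'=M(\tau)\begin{pmatrix}w\\y\end{pmatrix},\qquad M=\begin{pmatrix}2-2N&2b\\-qx-2b&2-N\end{pmatrix}.$$

In the basin of $P$, $M$ converges exponentially to a matrix $M_\infty$ with eigenvalues $-1\pm\sqrt{1-4b(b+q)}$. Put

$$\lambda=1-\operatorname{Re}\sqrt{1-4b(b+q)},\qquad \lambda_u=\sqrt{1+4b(q-b)}-1.$$

By Perron's theorem, $\tau^{-1}\log d$ tends to the real part of an eigenvalue of $M_\infty$, unless $d\equiv0$. If the limit is not $-\lambda$, it is below $-1$. Then (4) shows that $N-2$ also decays faster than $e^{-\tau}$. The solution thus lies on the strong stable manifold of $P$, which has measure zero.

Now suppose $4b(b+q)>1$. Choose a norm in which $e^{\tau M_\infty}$ is $e^{-\tau}$ times a rotation. In this norm,

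$$(\log|(w,y)|)'=-1+O(\|M-M_\infty\|).$$

The error is integrable, so $T_\varepsilon=\log(1/\varepsilon)+O(1)$. The bound is uniform on compact subsets of the basin that avoid $z_1=z_2$.

Finally, start on a smooth curve that crosses the stable manifold of $Q$ transversally at parameter $s=0$. Near $Q$, a coordinate $n$ vanishing on that manifold satisfies $n'=\big(\lambda_u+O(\operatorname{dist}(\cdot,Q))\big)n$. The distance has a bounded integral during the passage, by hyperbolicity. The solution therefore leaves a fixed neighbourhood of $Q$ at time $\lambda_u^{-1}\log(1/|s|)+O(1)$.

As $s\to0$, the exit points approach two points of the unstable manifold of $Q$. These have $(w,y)\ne0$, and by (G) they lie in the basin of $P$. The uniform estimate above applies from then on.

**Theorem 4.** *Under (G), almost every solution of the slow flow satisfies*

$$T_\varepsilon\sim\lambda^{-1}\log(1/\varepsilon)\qquad(\varepsilon\to0).$$

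*If $4\beta(\beta+3\gamma)>\mu^2$, then along any smooth curve crossing the stable manifold of $Q$ transversally at $s=0$,*

$$T_\varepsilon=\log\frac1\varepsilon+\frac1{\lambda_u}\log\frac1{|s|}+O(1),$$

*uniformly for small $\varepsilon>0$ and small $s\ne0$.*

Multiplying by $2/(\mu\omega)$ converts these times to seconds. At fixed dimensionless parameters, the time is thus inversely proportional to the frequency, in agreement with the trend observed in [1].

## 3 Conclusion and Discussion

The prerequisite for synchronization from almost every initial state differs from the one suggested by linear stability. The antiphase state is unstable for all $\beta<3\gamma$, but for weak escapement the true threshold is $3\kappa_*\gamma$, which lies between $1.90\gamma$ and $2.04\gamma$. The obstruction in between is a persistent exchange of energy between the metronomes.

The simpler condition $\beta\le3\gamma/4$ suffices for the slow flow at every escapement strength. For example, $\mu=0.01$, $\theta_0=0.39$ and $\beta=0.011$ give $\kappa\approx0.14$, so Theorem 1 and both formulas of Theorem 4 apply.

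The results have limits. The constant $q_1$ in Theorem 2 and the smallness conditions in Theorem 3 are not explicit, and only small detuning is covered. We do not claim that $1/4$ is optimal. Theorem 2 shows that no constant valid for every $q$ can exceed $\kappa_*$. Whether $\kappa_*$ itself is valid for every $q$ remains open.
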